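\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The limiting first-passage time on Cartesian power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G^n$ be the $n$-fold Cartesian product of a bounded degree graph $G$, with independent random passage times on its edges. Martinsson characterized the triples $(G,v,w)$ for which the first-passage time from $(v,\dots,v)$ to $(w,\dots,w)$ converges to its first moment lower bound. We prove that this time converges for every $G$, $v$ and $w$, and give two dual variational formulas for the limit. The result extends to non-diagonal end-points, and for exponential passage times we find the large deviation rates in both tails. As an application, we determine the limiting covering time and diameter of the hypercube. We also show that the first moment bound need not be sharp when $G$ is vertex-transitive, which answers a question of Martinsson.
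\end{abstract}

\maketitle

\section{Introduction}

The Cartesian power $G^n$ of a graph $G=(V,E)$ has vertex set $V^n$, and a step in $G^n$ consists of moving one coordinate along an edge of $G$. Throughout, $G$ is a loopless graph of bounded degree with finitely or countably many vertices. It may have multiple edges, and each edge may be directed or undirected. Give the edges of $G^n$ independent passage times with distribution $F$, and let $T_n^F(x,y)$ be the infimum of the total passage times of paths from $x$ to $y$. We omit $F$ when it is $\Exp(1)$, and we write $\bar v=(v,\dots,v)$. Let $\mathcal C(\rho)$ be the class of distributions on $[0,\infty)$ with $F(s)/s\to\rho$ as $s\downarrow0$.

The first graphs of this kind to be understood were the hypercubes. The first-passage time between opposite corners tends to $1$ in the oriented case, by Fill and Pemantle \cite{FP93}, and to $\ln(1+\sqrt2)$ in the unoriented case, by Martinsson \cite{M16}. Kistler and Schertzer \cite{KS20} later gave another proof of the second result.

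General base graphs were treated by Martinsson \cite{M18}. Regard a directed edge as one \emph{arc} and an undirected edge as two. Let $A(a,b)$ be the number of arcs from $a$ to $b$, let $\Delta\ge1$ bound the row and column sums of $A$, and put $m_t=e^{tA}$. Counting paths gives
\[
\Prob(T_n(\bar v,\bar w)\le t)\le m_t(v,w)^n,
\]
so the \emph{critical time} $t^*$, defined by $m_{t^*}(v,w)=1$, is an asymptotic lower bound. The main result of \cite{M18} is that $T_n(\bar v,\bar w)\to t^*$ in probability if and only if
\begin{equation}\label{eq:f}
f(s,r)=\sum_{a,b\in V}m_s(v,a)\,m_r(a,b)\,m_{t^*-s-r}(b,w)\ln m_r(a,b)\le0
\end{equation}
for all $s,r\ge0$ with $s+r\le t^*$. When \eqref{eq:f} fails, it is shown there that $T_n(\bar v,\bar w)$ is asymptotically almost surely (a.a.s.) between $t^*+c$ and $\dist(v,w)+o(1)$ for some $c>0$. To our knowledge, even the existence of a limit has remained open in that case.

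The improved lower bound in \cite{M18} comes from cutting the time interval in three and using $p\le p^\alpha$, for a probability $p$ and $0<\alpha\le 1$, on the middle piece. These operations can be nested. Call a non-negative matrix indexed by $V$ a \emph{kernel}, and write $K^{\circ\alpha}$ for its entrywise power. Let $(\K_t)_{t>0}$ be the smallest family of sets of kernels such that
\begin{enumerate}[label=(K\arabic*)]
\item $m_t\in\K_t$;
\item if $K\in\K_s$ and $K'\in\K_t$, then the matrix product $KK'$ is in $\K_{s+t}$;
\item if $K\in\K_t$ and $0<\alpha\le1$, then $K^{\circ\alpha}\in\K_t$.
\end{enumerate}
Each $K\in\K_t$ gives a bound $\Prob(T_n(\bar v,\bar w)\le t)\le K(v,w)^n$. Our main result says that these bounds are the only obstructions.

\begin{theorem}\label{thm:main}
Let $G$ be a bounded degree graph, let $v\ne w$ be vertices with a path from $v$ to $w$, and put
\[
\tau_G(v,w)=\inf\{t>0: K(v,w)\ge1\text{ for all }K\in\K_t\}.
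\]
Then $0<\tau_G(v,w)<\infty$, and for every $\rho\in(0,\infty)$ and $F\in\mathcal C(\rho)$,
\[
T^F_n(\bar v,\bar w)\to\frac{\tau_G(v,w)}{\rho}\quad\text{in probability as }n\to\infty.
\]
If $F$ has finite mean, the convergence also holds in $L^1$.
\end{theorem}

We will prove this for more general end-points. Call $(a,b)\in V^2$ \emph{connected} if there is a path, possibly of length zero, from $a$ to $b$. A \emph{type} is a finitely supported probability measure $\nu$ on the connected pairs. It is \emph{non-trivial} if it gives positive mass to some $(a,b)$ with $a\neq b$. Consider a sequence of pairs $x,y\in V^n$, with $n$ tending to infinity. We say that $(x,y)$ \emph{has type} $\nu$ if the empirical measures $\nu_n$ of $(x_j,y_j)_{j\le n}$ converge to $\nu$ and are all supported in one finite set $\Sigma$ of connected pairs. Define
\[
\Phi(\nu,t)=\inf_{K\in\K_t}\int\ln K\,d\nu,\qquad \tau(\nu)=\inf\{t>0:\Phi(\nu,t)=0\}.
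\]
Letting $\alpha\downarrow0$ in (K3) shows that $\Phi\le0$. Hence $\tau(\nu)=\tau_G(v,w)$ when $\nu$ is the point mass at $(v,w)$.

Let $d^+(a,b)$ count the arcs $a\to a'$ with $(a',b)$ connected, and let $d^-(a,b)$ count the arcs $b'\to b$ with $(a,b')$ connected. Put $d(\nu)=\min(\int d^+d\nu,\int d^-d\nu)$, which is positive if $\nu$ is non-trivial.

\begin{theorem}\label{thm:ld}
Let $(x,y)$ have non-trivial type $\nu$. Then $0<\tau(\nu)<\infty$, and as $n\to\infty$:
\begin{enumerate}[label=\roman*)]
\item $\frac1n\ln\Prob(T_n(x,y)\le t)\to\Phi(\nu,t)$ for every $t>0$;
\item $\frac1n\ln\Prob(T_n(x,y)>\tau(\nu)+u)\to-u\,d(\nu)$ for every $u>0$;
\item for $\rho\in(0,\infty)$ and $F\in\mathcal C(\rho)$, $T_n^F(x,y)\to\tau(\nu)/\rho$ in probability, and also in $L^1$ if $F$ has finite mean.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is a special case of iii). Taking $G$ to be a disjoint union, the theorem also covers products in which several different factors occur in given proportions.

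There is a dual description of $\Phi$ in terms of the Shannon entropy $\Ent$. Fix $t>0$ and an integer $N\ge2$, and put $\delta=t/N$. Let $\Pi_N$ be the convex set of finitely supported laws $\pi$ of sequences $(X_0,\dots,X_N)$ in $V$ such that $(X_0,X_N)$ has law $\nu$ and every pair $(X_{i-1},X_i)$ is connected. For $B\subseteq[N]=\{1,\dots,N\}$, let $\partial B=\{0,N\}\cup\bigcup_{i\in B}\{i-1,i\}$ and
\[
S(\pi,B)=\Ent\big((X_i)_{i\in\partial B}\,\big|\,X_0,X_N\big)+\sum_{i\in B}\E\ln m_\delta(X_{i-1},X_i).
\]
Finally, put
\[
\Psi_N=\sup_{\pi\in\Pi_N}\min_{B\subseteq[N]}S(\pi,B),\qquad \eps_N=(1+3\Delta t)\sqrt{\Delta t/N}.
\]

\begin{theorem}\label{thm:entropy}
For every type $\nu$, every $t>0$ and every $N\ge\max(2,4\Delta t)$,
\[
\Psi_N-\eps_N\le\Phi(\nu,t)\le\Psi_N.
\]
\end{theorem}

One should think of $\pi$ as the statistics of the coordinates of a path, observed at the times $i\delta$. Then $e^{nS(\pi,B)}$ is roughly the expected number of copies of the part of the path that is traversed during the intervals indexed by $B$. So $\tau(\nu)$ is the first time at which some $\pi$ makes none of these parts exponentially unlikely. We do not obtain a closed formula for $\tau$, but for finite $G$ the quantity $\Psi_N$ is the value of a finite-dimensional concave maximization problem.

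It is asked in \cite{M18} whether regularity or transitivity of $G$ forces the limit to be $t^*$. Neither does.

\begin{proposition}\label{prop:transitive}
For every $q\ge20$ there is a connected, simple, undirected, vertex-transitive graph $G$ of degree $q$ on $2q^2$ vertices, with vertices $v,w$ such that $\tau_G(v,w)>t^*$.
\end{proposition}

Several of our ideas have predecessors. The closest work is \cite{M18}, which contains the bound given by the kernels $m_s\,m_r^{\circ\alpha}\,m_u$. The equivalence between constraints indexed by all subsets and a hierarchical formula is analogous to the solution of the nonhierarchical generalized random energy model by Bolthausen and Kistler \cite{BK06}. Second moment arguments on the hypercube appear in \cite{FP93} and, with coarse graining, in \cite{KS20}. Raising a success probability by means of disjoint subproducts is a device from \cite{M16,M18}, where two subproducts are used at a time. We need exponentially many, since we start from a probability of size $e^{-o(n)}$.

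\subsection{Application: The covering time and the diameter}
Let
\[
\Cov_n=\max_yT_n(\bar v,y),\qquad \Diam_n=\max_{x,y}T_n(x,y).
\]
The first of these is the time Richardson's model needs to infect the whole graph. For the unoriented hypercube $K_2^n$, the best bounds we know of are
\[
1.414\ldots-o(1)\le\Cov_n\le1.574\ldots+o(1),\qquad\Diam_n\le2.267\ldots+o(1)
\]
a.a.s. The lower bound is from \cite{FP93}, and the upper bounds combine the work of Bollob\'as and Kohayakawa \cite{BK97} with \cite{M16}.

For $0\le r\le 1$, let $\vartheta(r)\ge0$ solve $(\sinh\vartheta)^r(\cosh\vartheta)^{1-r}=1$. This function is continuous and $\vartheta(0)=0$. By \cite[Theorem 1.9]{M18}, the first-passage time between vertices of $K_2^n$ at Hamming distance $(r+o(1))n$ tends to $\vartheta(r)$ in probability.

\begin{theorem}\label{thm:cover}
Let $G$ be finite, connected, undirected and $d$-regular, with $d\ge1$. Then, in probability,
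\[
\Diam_n\to\sup_\nu\Big(\tau(\nu)+\frac{\Ent(\nu)}d\Big),
\]
and $\Cov_n$ tends to the same supremum restricted to types whose first marginal is the point mass at $v$. In particular, on the hypercube,
\[
\Cov_n\to c_0:=\max_{0\le r\le1}\big(\vartheta(r)-r\ln r-(1-r)\ln(1-r)\big),\qquad\Diam_n\to c_0+\ln2.
\]
\end{theorem}

Numerically, $c_0\approx1.435$ and $c_0+\ln2\approx2.128$. As in \cite{FP93,BK97}, and in Janson's theorem for the complete graph \cite{J99}, the extra time is caused by vertices all of whose edges are slow.

\begin{proof}
Let $s$ be the relevant supremum. It is finite because $\tau(\nu)$ is at most the diameter of $G$; see Section \ref{ssec:lower}. Fix $\eps>0$.

For the upper bound, group the pairs $(x,y)$ by their empirical measure $\nu_n$. There are polynomially many groups. By compactness, it suffices to show that whenever $\nu_n\to\nu$ along a subsequence, the expected number of pairs in the group with $T_n(x,y)>s+\eps$ is exponentially small. The group has $e^{n(\Ent(\nu)+o(1))}$ members. If $\nu$ is non-trivial, then $d(\nu)=d$ and the claim follows from Theorem \ref{thm:ld} ii).

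Suppose that $\nu$ is trivial, with marginals $\mu$. Then $s\ge\Ent(\mu\otimes\mu)/d=2\Ent(\nu)/d$. Choose $r\in(0,1)$ with $\vartheta(r)\le\eps/4$, and obtain $z$ from $x$ by moving $\lfloor rn\rfloor$ coordinates one step each. Along a further subsequence, $(x,z)$ has a non-trivial type and $(z,y)$ has the reversed type. Both types have $\tau\le\eps/4$, since $x$ and $z$ lie in a copy of $K_2^n$. By Theorem \ref{thm:ld} ii), each of $T_n(x,z)$ and $T_n(z,y)$ exceeds $\Ent(\nu)/d+\eps/2$ with probability at most $e^{-n(\Ent(\nu)+\eps d/4-o(1))}$. The triangle inequality gives the claim.

The lower bound uses the following observation. Let $U$ be a set of $e^{n(h+o(1))}$ pairwise non-adjacent vertices. For $z\in U$, let $Y_z$ be a function of the passage times that grows by at least $u$ when $u$ is added to every edge at $z$. Suppose that $\max_z\Prob(Y_z\le r)\to0$, and that $u=0$ or $0<u<h/d$. Then a.a.s.\ $\max_zY_z>r+u$. This is clear for $u=0$. Otherwise, call $z$ slow if all its $nd$ edges have passage time above $u$. The number of slow vertices in $U$ is binomial, with mean tending to infinity. By the memoryless property, the expected number of slow $z$ with $Y_z\le r+u$ is of smaller order than this mean, which proves the observation.

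Trivial types can be left out of the supremum, as the comparison with $\mu\otimes\mu$ shows. Let $\nu$ be non-trivial with first marginal $\mu$, and choose empirical measures $\nu_n\to\nu$. Fix $x$ whose empirical measure is the first marginal of $\nu_n$; in the case of $\Cov_n$ we take $x=\bar v$. Vertices with the same empirical measure are never adjacent. So the observation applies to $Y_y=T_n(x,y)$, where $y$ ranges over the vertices for which $(x,y)$ has empirical measure $\nu_n$. It gives
\[
\max_yT_n(x,y)\ge\tau(\nu)+\frac{\Ent(\nu)-\Ent(\mu)}d-\eps\quad\text{a.a.s.}
\]
This settles $\Cov_n$. For $\Diam_n$, apply the observation again, to $Y_x=\max_yT_n(x,y)$ and the $e^{n(\Ent(\mu)+o(1))}$ choices of $x$.

On the hypercube, $\tau(\nu)=\vartheta(r)$, where $r$ is the mass of $\nu$ off the diagonal. Given $r$, the maximal value of $\Ent(\nu)$ is the binary entropy of $r$ if the first marginal is a point mass, and $\ln 2$ more than that without this restriction.
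\end{proof}

\subsection{Reading instructions}
Section \ref{sec:basic} introduces the space-time picture and proves that every kernel gives a bound. Section \ref{sec:dual} shows that $\Phi\le\Psi_N$. Section \ref{sec:sharp} contains the second moment argument, and completes the proofs of Theorems \ref{thm:ld} i) and \ref{thm:entropy}. The rest of Theorem \ref{thm:ld} is proved in Section \ref{sec:upper}. Section \ref{sec:transitive}, which can be read on its own, proves Proposition \ref{prop:transitive}. Passage times are $\Exp(1)$ unless we say otherwise.

\section{Proofs of basic properties}\label{sec:basic}

A \emph{timed path} on an interval is a walk together with strictly increasing times, in that interval, at which its arcs are traversed. We call a pair (arc, time) a \emph{jump}. Let $\Lambda$ be the measure on timed paths given by counting measure on walks and Lebesgue measure on times. It factorizes over the coordinates of $G^n$, and also when a path is cut at a fixed time. On an interval of length $h$, the timed paths from $x$ to $y$ in $G^n$ have mass
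\[
m_h^{\otimes n}(x,y)=\prod_{j=1}^nm_h(x_j,y_j).
\]
We will use the estimates
\begin{equation}\label{eq:m}
\sum_bm_h(a,b)\le e^{\Delta h},\qquad\sum_am_h(a,b)\le e^{\Delta h},\qquad m_h(a,b)\le e^{\Delta^2h^2}\ \text{ if }\Delta h\le1.
\end{equation}
The first two are immediate. For the third, $G$ has no loops, so $m_h(a,a)\le e^{\Delta h}-\Delta h$, while $m_h(a,b)\le e^{\Delta h}-1$ for $a\ne b$. Both bounds are at most $1+\Delta^2h^2$ when $\Delta h\le1$.

Put an independent Poisson process of rate one on every arc of $G^n$. Call a timed path \emph{open} if all its jumps are Poisson points. The set reached from $x$ by open paths on $[0,t]$ acquires each new vertex at a rate equal to the number of arcs leading to it from the set. By the memoryless property, so does the ball $\{y:T_n(x,y)\le t\}$. Hence
\[
p_t(x,y):=\Prob(T_n(x,y)\le t)=\Prob(\text{some path from $x$ to $y$ on $[0,t]$ is open}).
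\]
By the multivariate Mecke formula \cite[Theorem 4.4]{LP18}, the expected number of open paths in a set $\mathcal P$ of timed paths from $x$ is $\Lambda(\mathcal P)$.

\begin{lemma}\label{lem:kernel}
Let $K\in\K_t$. The entries of $K$ are finite, $K(a,a)\ge1$ for all $a$, and $K(a,b)>0$ exactly when $(a,b)$ is connected. Moreover, $p_t(x,y)\le K^{\otimes n}(x,y)$ for all $n$ and all $x,y\in V^n$.
\end{lemma}

\begin{proof}
We argue by induction over (K1)--(K3). The claims about the diagonal and about positivity are clear. For finiteness, let $d_0$ be the distance in $G$ with directions ignored. We claim that $\sup_{a,b}e^{c\,d_0(a,b)}K(a,b)<\infty$ for every $c>0$. For $m_t$, the supremum is at most $\exp(e^c\Delta t)$. The property is preserved by positive powers. It is preserved by products because $\sum_ze^{-c'd_0(a,z)}$ is bounded uniformly in $a$ when $e^{c'}>2\Delta$.

The bound on $p_t$ holds for $m_t$ by the first moment method. It is preserved by (K3) because $p_t\le p_t^\alpha$. Cutting an open path at time $s$ gives $p_{s+t}(x,y)\le\sum_zp_s(x,z)p_t(z,y)$, as in \cite[Proposition 4.1]{M18}. Since $(KK')^{\otimes n}=K^{\otimes n}K'^{\otimes n}$, the bound is also preserved by (K2).
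\end{proof}

As $\ln K$ is finite on $\Sigma$, it follows that whenever $(x,y)$ has type $\nu$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\ln p_t(x,y)\le\Phi(\nu,t).
\end{equation}

\section{From kernels to entropy}\label{sec:dual}

\begin{proposition}\label{prop:dual}
For every type $\nu$, every $t>0$ and every $N\geq 2$, we have $\Phi(\nu,t)\le\Psi_N$.
\end{proposition}

\begin{proof}
The set $\Pi_N$ is non-empty and $S(\pi,\emptyset)=0$, so $\Psi_N$ is finite. Each $S(\cdot,B)$ is concave. Hence the vectors $(s_B)_{B\subseteq[N]}$ that are dominated by $(S(\pi,B))_B$ for some $\pi\in\Pi_N$ form a convex set. It is disjoint from the open orthant $\{s_B>\Psi_N\text{ for all }B\}$. A separating hyperplane yields a probability vector $(\lambda^0_B)$ with $\sum_B\lambda^0_BS(\pi,B)\le\Psi_N$ for all $\pi$.

By Jensen's inequality, $S(\pi,[N])\le\int\ln m_t\,d\nu\le\Delta t$. Fix $\eps\in(0,1)$, and let $\lambda$ be $(1-\eps)\lambda^0$ plus a mass $\eps$ at $[N]$. Then
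\begin{equation}\label{eq:sep}
\sum_B\lambda_BS(\pi,B)\le(1-\eps)\Psi_N+\eps\Delta t\qquad\text{for all }\pi\in\Pi_N.
\end{equation}
For $1\le i\le N$ and $1\le k\le N-1$, put
\[
\phi_i=\sum_{B:\,i\in B}\lambda_B,\qquad\psi_k=\sum_{B:\,k\in\partial B}\lambda_B.
\]
These numbers lie in $[\eps,1]$, and $\psi_k\ge\max(\phi_k,\phi_{k+1})$. List $1,\dots,N-1$ in an order in which $\psi_k$ is non-increasing. Let $h_k$ be the conditional entropy of $X_k$ given $X_0$, $X_N$ and all $X_{k'}$ with $k'$ earlier in the list. Use the chain rule in this order, and the fact that conditioning reduces entropy. This shows that the entropy term in $S(\pi,B)$ is at least the sum of $h_k$ over $k\in\partial B\setminus\{0,N\}$. Therefore
\begin{equation}\label{eq:chain}
\sum_B\lambda_BS(\pi,B)\ge\sum_{k=1}^{N-1}\psi_kh_k+\sum_{i=1}^N\phi_i\,\E\ln m_\delta(X_{i-1},X_i).
\end{equation}

We now construct a kernel that evaluates the right-hand side for a suitable $\pi$. For $0\le i<j\le N$, define $\alpha_{ij}$ and $K_{ij}$ recursively. If $j=i+1$, let $\alpha_{ij}=\phi_j$ and $K_{ij}=m_\delta$. Otherwise, let $k$ be the first index in the list with $i<k<j$, let $\alpha_{ij}=\psi_k$, and let
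\begin{equation}\label{eq:rec}
K_{ij}(a,b)=\sum_zK_{ik}(a,z)^{\alpha_{ik}/\psi_k}\,K_{kj}(z,b)^{\alpha_{kj}/\psi_k}.
\end{equation}
Both exponents lie in $(0,1]$, so $K_{ij}\in\K_{(j-i)\delta}$. Let $U\subseteq V$ be a finite set such that $\nu$ is supported in $U^2$. Define $K^U_{ij}$ by the same recursion, with all sums restricted to $z\in U$. Then $K^U_{0N}$ is positive on the support of $\nu$, and $K^U_{0N}\uparrow K_{0N}$ as $U\uparrow V$.

Sample $(X_0,X_N)$ from $\nu$, and then the remaining $X_k$ in the order of the list. When $k$ is reached, let $i<k<j$ be the nearest indices already sampled. Choose $X_k=z\in U$ with probability proportional to the $z$-th term in the sum defining $K_{ij}^U(X_i,X_j)$. This gives a law $\pi\in\Pi_N$, for which
\[
\psi_kh_k=\alpha_{ij}\E\ln K^U_{ij}(X_i,X_j)-\alpha_{ik}\E\ln K^U_{ik}(X_i,X_k)-\alpha_{kj}\E\ln K^U_{kj}(X_k,X_j).
\]
The sum over $k$ telescopes, so the right-hand side of \eqref{eq:chain} equals $\alpha_{0N}\int\ln K^U_{0N}\,d\nu$. Combine this with \eqref{eq:sep} and let $U\uparrow V$. Since $K_{0N}^{\circ\alpha_{0N}}\in\K_t$, we get $\Phi(\nu,t)\le(1-\eps)\Psi_N+\eps\Delta t$. Now let $\eps\downarrow0$.
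\end{proof}

\section{The kernel bound is always sharp}\label{sec:sharp}

\begin{proposition}\label{prop:second}
Let $(x,y)$ have type $\nu$, let $N\ge\max(2,4\Delta t)$, and let $\pi\in\Pi_N$. Then
\[
\liminf_{n\to\infty}\frac1n\ln p_t(x,y)\ge\min_{B\subseteq[N]}S(\pi,B)-\eps_N.
\]
\end{proposition}

We apply the second moment method to open timed paths with statistics $\pi$. In the space-time picture, two paths can only share a jump if they make it at the same moment. Their overlap is thus described by a set of times. We will round this set to a union of intervals $[(i-1)\delta,i\delta]$, at a cost that does not depend on $\pi$.

\subsection{The paths to be counted}
Let $\Omega\subseteq V^{N+1}$ consist of the support of $\pi$ and the sequences $(a,b,\dots,b)$ with $(a,b)\in\Sigma$. By rounding, choose laws $\pi_n\to\pi$ on the finite set $\Omega$ whose masses are multiples of $1/n$ and under which $(X_0,X_N)$ has law $\nu_n$.

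For $B\subseteq[N]$, call a family $(z^i)_{i\in\partial B}$ of vertices of $G^n$ \emph{admissible} if $z^0=x$, $z^N=y$, and the empirical measure of its $n$ coordinates is the corresponding marginal of $\pi_n$. Let $\mathcal N(B)$ be the number of such families. The permutations of coordinates that fix $x$ and $y$ act transitively on them. So each one extends to exactly $\mathcal N([N])/\mathcal N(B)$ admissible families $(z^0,\dots,z^N)$.

Call $[(i-1)\delta,i\delta]$ the $i$-th \emph{slab}. Fix a large integer $M$, and cut each slab into $M^2$ \emph{cells} of length $\delta'=\delta/M^2$. We discard the null set of paths that jump at the end-point of a cell. A timed path is \emph{tame} if each coordinate jumps at most once per cell and at most $M$ times per slab. For one coordinate and one slab, the masses of the tame paths form the kernel
\[
\tilde m=\sum_{j=0}^M\binom{M^2}{j}(\delta'A)^j,
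\]
which tends entrywise to $m_\delta$ as $M\to\infty$. Take $M$ so large that $\tilde m$ is positive on all consecutive pairs of the sequences in $\Omega$.

Let $\mathcal P$ be the set of tame paths on $[0,t]$ whose positions at the times $0,\delta,\dots,N\delta$ form an admissible family. Let $Z$ be the number of open paths in $\mathcal P$. For any admissible $(z^0,\dots,z^N)$, the tame paths from $z^{i-1}$ to $z^i$ in slab $i$ have mass
\[
w_i=\exp\big(n\,\E_{\pi_n}\ln\tilde m(X_{i-1},X_i)\big).
\]
Put $Q(B)=\mathcal N(B)\prod_{i\in B}w_i$. Then $\E Z=\Lambda(\mathcal P)=Q([N])$, and by Stirling's formula
\begin{equation}\label{eq:Q}
\lim_{M\to\infty}\lim_{n\to\infty}\frac1n\ln Q(B)=S(\pi,B).
\end{equation}

\subsection{The overlap of two paths}
Let $\gamma\in\mathcal P$, and let $J$ be a subset of its jumps. Let $\Lambda_J$ be the mass of the paths $\gamma'\in\mathcal P$ that contain the jumps in $J$, with Lebesgue measure used for the times of their other jumps. The Mecke formula gives
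\begin{equation}\label{eq:mecke}
\E Z^2=\int_{\mathcal P}\sum_{J\subseteq\gamma}\Lambda_J\ \Lambda(d\gamma).
\end{equation}

\begin{lemma}\label{lem:overlap}
For every $\gamma\in\mathcal P$,
\[
\sum_{J\subseteq\gamma}\Lambda_J\le(n+1)^{2NM^2}\,e^{n(\eps_N+\Delta t/M)}\,\frac{\E Z}{\min_BQ(B)}.
\]
\end{lemma}

\begin{proof}
Let the \emph{record} of $J$ consist of the first and last elements of $J$ in each cell that meets $J$. A cell contains at most $n$ jumps of $\gamma$, so there are at most $(n+1)^{2NM^2}$ records. We fix a record and bound the sum over the sets $J$ with that record.

Put $\eta=\sqrt{\delta/\Delta}$. Since $\Delta\delta\le1/4$, we have $2\delta\le\eta\le1/\Delta$. Divide $J$ into \emph{clusters} by cutting wherever consecutive elements are more than $\eta$ apart in time. There are at most $1+t/\eta$ clusters. The \emph{hull} of a cluster is the smallest interval that contains it and is a union of slabs. As $\eta\ge2\delta$, different hulls are disjoint. Let $B$ be the set of slabs in the hulls. The hulls, and hence $B$, are determined by the record.

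We first bound the mass of the possible restrictions of $\gamma'$ to the hulls, summed over $J$. The jumps of the record cut the hulls into pieces of three kinds.

\emph{Pieces inside a cell.} Between two consecutive elements of $J$ in the same cell, $\gamma$ and $\gamma'$ run between the same two vertices. Both paths are tame and $G$ has no loops. So in both of them, the coordinates that jump are exactly those in which the two vertices differ, and each jumps once. Every jump of $\gamma$ that is not in $J$ thus corresponds to a jump of $\gamma'$, for which there are at most $\Delta$ arcs and a time window of length at most $\delta'$. The path $\gamma$ has at most $nNM$ jumps. Summing over all $J$ with the given record, these pieces therefore contribute a factor of at most
\[
(1+\Delta\delta')^{nNM}\le e^{n\Delta t/M}.
\]

\emph{Pieces between cells of one cluster.} Such a piece has prescribed end-points and length $h\le\eta$. By \eqref{eq:m}, its mass is at most $e^{n\Delta^2h^2}\le e^{n\Delta^2\eta h}$. Together these pieces contribute at most $e^{n\Delta^2\eta t}$.

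\emph{The two ends of a hull.} Such a piece has one prescribed end-point and length at most $\delta$. By \eqref{eq:m}, its mass, summed over the other end-point, is at most $e^{n\Delta\delta}$. Together these pieces contribute at most $e^{2n\Delta\delta(1+t/\eta)}$.

We have
\[
\Delta^2\eta t+2\Delta\delta(1+t/\eta)=3\Delta t\sqrt{\Delta\delta}+2\Delta\delta\le\eps_N,
\]
so the restrictions to the hulls have total mass at most $e^{n(\eps_N+\Delta t/M)}$.

Such a restriction, together with $x$ and $y$, determines the positions of $\gamma'$ at the times $i\delta$ with $i\in\partial B$. If these are not admissible, there is no completion in $\mathcal P$. Otherwise the completions have mass at most
\[
\frac{\mathcal N([N])}{\mathcal N(B)}\prod_{i\notin B}w_i=\frac{\E Z}{Q(B)}.
\]
This includes the case $J=\emptyset$, where $B=\emptyset$ and $Q(B)=1$. Multiplying the bounds and summing over records proves the lemma.
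\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
By \eqref{eq:mecke} and Lemma \ref{lem:overlap},
\[
p_t(x,y)\ge\Prob(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge(n+1)^{-2NM^2}e^{-n(\eps_N+\Delta t/M)}\min_BQ(B).
\]
Take logarithms, divide by $n$, and let $n\to\infty$ and then $M\to\infty$, using \eqref{eq:Q}.
\end{proof}

\subsection{The lower tail}\label{ssec:lower}
Propositions \ref{prop:dual} and \ref{prop:second}, together with \eqref{eq:upper}, give
\[
\Psi_N-\eps_N\le\liminf_{n\to\infty}\frac1n\ln p_t(x,y)\le\limsup_{n\to\infty}\frac1n\ln p_t(x,y)\le\Phi(\nu,t)\le\Psi_N.
\]
This proves Theorem \ref{thm:entropy} and, on letting $N\to\infty$, Theorem \ref{thm:ld} i). In particular $\Phi(\nu,\cdot)$ is non-decreasing. It is therefore negative for $t<\tau(\nu)$ and zero for $t>\tau(\nu)$.

If $\nu$ is non-trivial, then $\Phi(\nu,t)\le\int\ln m_t\,d\nu<0$ for small $t$, so $\tau(\nu)>0$. For a connected pair $a\ne b$, we have $T_n(\bar a,\bar b)\le\dist(a,b)+o(1)$ a.a.s. This follows by applying the oriented hypercube result of \cite{FP93} to each edge of a shortest path, as in \cite[Section 1.2]{M18}. By Lemma \ref{lem:kernel}, $K(a,b)\ge1$ for all $K\in\K_t$ when $t>\dist(a,b)$, and also when $a=b$. So $\tau(\nu)$ is at most the largest distance of a pair in the support of $\nu$.

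\section{An almost sure upper bound at exponential scale}\label{sec:upper}

For $t>\tau(\nu)$, we now know that $T_n(x,y)\le t$ with probability $e^{-o(n)}$. We will reserve a small fraction of the coordinates and use them to create exponentially many independent attempts at this event.

\subsection{Two lemmas}
The first lemma is a form of McDiarmid's clutter percolation argument \cite{McD80}.

\begin{lemma}\label{lem:split}
Let a countable set of edges be partitioned into classes. Let $\mathcal F$ be a family of finite sets of edges, each meeting every class at most once. Consider the probability that some member of $\mathcal F$ has total passage time at most $t$. It is at least as large with independent $\Exp(1)$ passage times as with one independent $\Exp(1)$ variable per class, shared by all edges of that class.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\mathcal F$ and the edge set are finite. Change one class at a time, and condition on the passage times outside it. Either the event already holds, or it says that some edge $e$ of the class has passage time at most a given number $s_e$. With a shared passage time, this has probability $\max_e\Prob(\Exp(1)\le s_e)$. With independent ones, the probability is no smaller.
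\end{proof}

\begin{lemma}\label{lem:expand}
For $\eps\in(0,1)$ there is $c>0$ such that the following holds for large $q$. With probability at least $1-e^{-cq}$, at least $e^{cq}$ vertices of height $r=\lfloor\eps q/32\rfloor$ in the oriented hypercube $\{0,1\}^q$ are reached from the origin within time $\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal X_1$ consist of the vertices of height one whose edge from the origin has passage time at most $\eps/2$. By Chernoff's bound, $|\mathcal X_1|\ge\eps q/8$ except with probability at most $e^{-\eps q/32}$. For $1\le j<r$, let $\mathcal X_{j+1}$ consist of the vertices reached from $\mathcal X_j$ by one edge of passage time at most $16/q$.

Given $\mathcal X_j$, vertices join $\mathcal X_{j+1}$ independently. A vertex with $u$ predecessors in $\mathcal X_j$ has $u\le r\le q/32$, so it joins with probability $1-e^{-16u/q}\ge8u/q$. These numbers $u$ add up to $(q-j)|\mathcal X_j|\ge q|\mathcal X_j|/2$. So the conditional mean of $|\mathcal X_{j+1}|$ is at least $4|\mathcal X_j|$, and $|\mathcal X_{j+1}|\ge2|\mathcal X_j|$ except with conditional probability at most $e^{-|\mathcal X_j|/2}$.

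It follows that $|\mathcal X_r|\ge2^{r-1}$ except with probability at most $e^{-\eps q/32}+re^{-\eps q/16}$. Every vertex in $\mathcal X_r$ is reached within time $\eps/2+16r/q\le\eps$.
\end{proof}

\subsection{Exponentially many attempts}
Let $(x,y)$ have non-trivial type $\nu$, and write $\tau=\tau(\nu)$. Call an arc leaving $x$ \emph{useful} if $y$ can be reached from its head. Let $\xi_j$ be the least passage time of a useful arc leaving $x$ in direction $j$. This is an exponential variable of rate $d^+(x_j,y_j)$, and is infinite if the rate is zero. Given an integer $M\geq1$, let $W$ be the $2M$-th smallest of the $\xi_j$. Define $W'$ in the same way from the arcs entering $y$ whose tails can be reached from $x$. For large $n$, the variables $W$ and $W'$ are finite and independent.

\begin{proposition}\label{prop:boost}
For $\eps\in(0,1)$ there is $c>0$ such that, for every fixed $M$ and all large $n$,
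\[
\Prob\big(T_n(x,y)>W+W'+\tau+4\eps\big)\le3e^{-cMn}.
\]
\end{proposition}

\begin{proof}
Let $2\beta$ be the mass of $\nu$ off the diagonal, and let $\ell\ge1$ bound the distances of the pairs in $\Sigma$. Put $\theta=\beta\eps/(32\ell^2)$ and $k=\lfloor\theta n\rfloor$.

\emph{Step 1: Reserving coordinates.} Reveal the passage times of all edges at $x$ and $y$. Choose neighbours $x^1,\dots,x^M$ of $x$ along useful arcs of passage time at most $W$. Similarly choose neighbours $y^1,\dots,y^M$ of $y$ along arcs of passage time at most $W'$. We can do this so that the $2M$ directions involved are distinct.

Next choose disjoint sets $D_1,D_2$ of $k$ coordinates each, avoiding these directions, such that the restriction of $(x,y)$ to either set has type $\nu$. Let $I$ be the set of remaining coordinates. For all $a,b\le M$, the restriction $(x^a_I,y^b_I)$ has type $\nu$. Since $\Phi(\nu,\tau+\eps)=0$, Theorem \ref{thm:ld} i) gives
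\begin{equation}\label{eq:subexp}
\Prob\big(T_{|I|}(x_I^a,y_I^b)\le\tau+\eps\big)\ge e^{-o(n)}
\end{equation}
for a fresh set of passage times on $G^I$. This is uniform over our choices, because the theorem applies to the worst choice for each $n$. For large $n$, the vertices $x_I^a$ and $y_I^b$ differ in at least $\beta n/2$ coordinates. Also, each of $D_1,D_2$ contains at least $q=\lceil\beta k\rceil$ coordinates with $x_j\ne y_j$.

For $j\in D_1\cup D_2$, fix a shortest path $P_j$ in $G$ from $x_j$ to $y_j$, and orient it. Let $Q_1$ and $Q_2$ be the Cartesian products of the $P_j$ over $D_1$ and $D_2$ respectively. They are ordered coordinatewise, with bottom $\hat0$ and top $\hat1$. The \emph{height} of a vertex is its distance from $\hat0$, and its \emph{depth} is its distance to $\hat1$. We work in the subgraph $G^I\square Q_1\square Q_2$ of $G^n$, in which $x^a=(x^a_I,\hat0,\hat0)$ and $y^b=(y^b_I,\hat1,\hat1)$.

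\emph{Step 2: Expanding at both ends.} The copy $\{x^a_I\}\times Q_1\times\{\hat0\}$ contains an oriented $q$-dimensional hypercube with origin $x^a$. Likewise, $\{y_I^b\}\times\{\hat1\}\times Q_2$ contains one with top $y^b$. These $2M$ hypercubes are disjoint and contain neither $x$ nor $y$. Reveal their edges up to height, respectively depth, $r=\lfloor\eps q/32\rfloor$.

By Lemma \ref{lem:expand}, there is $c>0$, not depending on $M$, such that the following holds except with probability at most $2e^{-cMn}$. For some $a$ and $b$, with $L=\lceil e^{cn}\rceil$, there are
\begin{itemize}
\item distinct $z_1,\dots,z_L\in Q_1$ of height $r$ such that each $(x_I^a,z_i,\hat0)$ is reached from $x^a$ within time $\eps$;
\item distinct $z'_1,\dots,z'_L\in Q_2$ of depth $r$ such that $y^b$ is reached from each $(y_I^b,\hat1,z_i')$ within time $\eps$.
\end{itemize}
Assume that this happens, and fix these objects as functions of what has been revealed.

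\emph{Step 3: Disjoint tubes.} Let the $i$-th \emph{tube} be the subgraph induced by $G^I\times R_i$, where
\[
R_i=\{(z_i,z'):z'\le z_i'\}\cup\{(z,z_i'):z\ge z_i\}\subseteq Q_1\times Q_2.
\]
If $R_i$ meets $R_{i'}$, then either $z'_i=z'_{i'}$, or $z_i$ and $z_{i'}$ are comparable. Comparable vertices of equal height coincide, so $i=i'$ in both cases. Thus the tubes are disjoint. Every vertex of a tube has height at least $r$ in $Q_1$ and depth at least $r$ in $Q_2$, whereas every revealed edge has an end-point violating one of these conditions. So the passage times in the tubes are still independent $\Exp(1)$ variables.

\emph{Step 4: Crossing a tube.} We claim that, with probability at least $e^{-o(n)}$, the $i$-th tube contains a path from $(x_I^a,z_i,\hat0)$ to $(y_I^b,\hat1,z_i')$ of passage time at most $\tau+2\eps$.

Let $\mathcal F$ consist of the paths in the tube between these vertices that respect the orientation of $Q_1\square Q_2$ and whose steps in $G^I$ form a self-avoiding path. Classify an edge in a direction of $I$ by its projection to $G^I$. Classify an edge in a direction $j\notin I$ by its position in $G^I$, the index $j$, and the corresponding edge of $P_j$. A path in $\mathcal F$ meets each class at most once. By Lemma \ref{lem:split}, we may therefore let the edges of each class share one passage time.

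In this model, \eqref{eq:subexp} shows that with probability at least $e^{-o(n)}$ there is a self-avoiding path from $x_I^a$ to $y_I^b$ in $G^I$ of passage time at most $\tau+\eps$. Condition on the classes in the directions of $I$, and choose such a path. Divide its vertices into $2\ell$ consecutive blocks, each of size at least $\beta n/(8\ell)$.

We insert the steps of the reserved coordinates along this path. Each $j\in D_2$ takes its $s$-th step towards $z_i'$ at the vertex of block $s$ where that step is cheapest. Each $j\in D_1$ takes its $s$-th step from $z_i$ towards $\hat1$ at the vertex of block $\ell+s$ where that step is cheapest. All steps in $D_2$ precede all steps in $D_1$, so the resulting path lies in the tube and belongs to $\mathcal F$. There are at most $2k\ell$ inserted steps, each with expected passage time at most $8\ell/(\beta n)$. Their expected total is at most $16\theta\ell^2/\beta=\eps/2$. By Markov's inequality, the total is at most $\eps$ with probability at least $1/2$. This proves the claim.

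The probability that no tube can be crossed within time $\tau+2\eps$ is at most $(1-e^{-o(n)})^L$, which is below $e^{-cMn}$ for large $n$. If some tube can be crossed, then $T_n(x,y)\le W+\eps+(\tau+2\eps)+\eps+W'$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:ld}}
If $W\ge s$, then all but at most $2M$ of the $\xi_j$ are at least $s$. Hence
\[
\Prob(W\ge s)\le n^{2M}\exp\Big(-s\Big(n\int d^+d\nu_n-2M\Delta\Big)\Big),
\]
and the same bound holds for $W'$ with $d^-$. For fixed $u>0$, independence gives
\[
\Prob(W+W'>u)\le\sum_{i=0}^n\Prob\Big(W\ge\frac{iu}n\Big)\Prob\Big(W'\ge u-\frac{(i+1)u}n\Big)\le e^{-n(u\,d(\nu)-o(1))}.
\]
Apply Proposition \ref{prop:boost} with $\eps<u/4$, and with $M$ so large that $cM>u\,d(\nu)$. We get
\[
\Prob(T_n(x,y)>\tau+u)\le e^{-n((u-4\eps)d(\nu)-o(1))}.
\]
Letting $\eps\downarrow0$ gives the upper bound in ii).

For the lower bound, condition on all useful arcs leaving $x$ having passage time above $u+\eps$. This event has probability $\exp(-(u+\eps)n\int d^+d\nu_n)$. Subtracting $u+\eps$ from these passage times restores the unconditioned law. Every path from $x$ to $y$ starts with a useful arc, and $T_n(x,y)>\tau-\eps$ a.a.s.\ by i). So, conditionally, $T_n(x,y)>\tau+u$ with probability tending to one. The same argument applies at $y$. Letting $\eps\downarrow0$ completes the proof of ii).

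By i) and ii), $T_n(x,y)\to\tau$ in probability. Also $T_n(x,y)$ is at most the passage time of a fixed path with at most $\ell n$ edges, so its $L^2$-norm is $O(n)$. By ii) and the Cauchy--Schwarz inequality, the event $\{T_n(x,y)>\tau+\eps\}$ contributes $o(1)$ to the mean, for each $\eps>0$. So the convergence holds in $L^1$.

Finally, we use \cite[Theorem 1.4]{M18}. It states that if, on any sequence of bounded degree graphs, the $\Exp(1)$ first-passage time between two given vertices converges in probability to a constant $\tau$, then for $F\in\mathcal C(\rho)$ with $0<\rho<\infty$ the corresponding time converges in probability to $\tau/\rho$. It also states that convergence in $L^1$ transfers in the same way when $F$ has finite mean. This proves iii), and with it Theorem \ref{thm:main}. \qed

\section{Transitivity is not sufficient}\label{sec:transitive}

\begin{proof}[Proof of Proposition \ref{prop:transitive}]
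Let $G$ have vertices $(a_0,a_1,i)\in\mathbb Z_q\times\mathbb Z_q\times\{0,1\}$. An edge either \emph{flips} $i$, or changes $a_i$ to any other value. This is a Cayley graph of $\mathbb Z_q\wr\mathbb Z_2$ of degree $q$. Take $v=(0,0,0)$ and $w=(0,1,1)$. By the criterion \eqref{eq:f} and Theorem \ref{thm:main}, it suffices to show that $f$ is positive somewhere.

Put $r_a=m_{t^*}(a,w)$. The function
\[
f(s,t^*-s)=\sum_am_s(v,a)\,m_{t^*-s}(a,w)\ln m_{t^*-s}(a,w)
\]
vanishes at $s=0$, where its derivative is
\begin{equation}\label{eq:deriv}
\sum_{a\sim v}r_a(\ln r_a-1).
\end{equation}
Each term is at least $-1$. We will show that the term for the neighbour $a^*=(0,0,1)$ is at least $q$, so that \eqref{eq:deriv} is positive.

The diagonal and off-diagonal entries of $m_s$ for the complete graph on $q$ vertices are
\[
\kappa_0(s)=\frac{e^{(q-1)s}+(q-1)e^{-s}}q,\qquad\kappa_1(s)=\frac{e^{(q-1)s}-e^{-s}}q.
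\]
Counting only paths without flips gives $r_{a^*}\ge\kappa_1(t^*)$. Now decompose the timed paths from $v$ to $w$ according to their number $2j+1$ of flips and the total time $s$ spent with $i=0$. This gives
\[
m_t(v,w)=\int_0^t\Big(\sum_{j\ge0}\frac{s^j(t-s)^j}{j!^2}\Big)\kappa_0(s)\,\kappa_1(t-s)\,ds.
\]
The sum in parentheses lies between $1$ and $e^{t^2/4}$. Moreover $\kappa_0\ge1$, and $\kappa_1$ increases with $q$. So for $q\ge20$,
\[
m_{2/5}(v,w)\ge\frac1{20}\Big(\frac{e^{7.6}-1}{19}-\frac25\Big)>1,
\]
and hence $t^*\le2/5$.

In the other direction, $\kappa_1(t-s)\le e^{-(q-1)s}\kappa_1(t)$ and $e^{-(q-1)s}\kappa_0(s)\le1/q+e^{-qs}$. Therefore
\[
1=m_{t^*}(v,w)\le e^{(t^*)^2/4}\,\frac{1+t^*}q\,\kappa_1(t^*)\le\frac3{2q}\,r_{a^*}.
\]
Thus $r_{a^*}\ge2q/3>e^{5/2}$, which gives $r_{a^*}(\ln r_{a^*}-1)\ge q$.
\end{proof}

\end{document}
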